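\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\proof}{\noindent{\bf Proof:}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}{\bar r}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\argmin}{\mathop{\rm argmin}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Minimax Rate of Blackwell's Approachability\\ for Every Compact Convex Target}
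\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An approachable convex set can always be approached at rate $T^{-1/2}$. Using Online Convex Optimization, Shimkin obtained the faster rate $\log T/T$ for targets whose boundary has bounded curvature.
We determine the optimal rate, in the worst case over games, for every compact convex target in dimension $d\ge2$ and every horizon, up to a universal constant factor. It is given by a martingale functional of the support function, and is attained within Shimkin's scheme.
A simple gradient algorithm comes within a factor $\log\log T$ of this rate, with an explicit bound in terms of the curvature of the target at the resolutions $t^{-1/2}$. No formula in these curvatures can be more accurate.
In particular, $\log T/T$ is a lower bound for every such target, and for $0<\alpha<1$ the rate $T^{-(1+\alpha)/2}$ is achievable if and only if the outer normal is $\alpha$-H\"older.
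We also show that Blackwell's algorithm can be polynomially slower than the optimum, already in a $2\times2$ game.
\end{abstract}

\section{Introduction}

In Blackwell's approachability problem \cite{Bla56}, an agent plays a repeated game with vector rewards against Nature, and tries to drive the average reward to a target set $S$. Blackwell characterized the convex sets for which this is possible, and gave a strategy that brings the average within $O(T^{-1/2})$ of the target in $T$ stages. This rate is optimal over all targets. Our question is what the optimal rate is for a \emph{given} target.

Abernethy, Bartlett and Hazan \cite{ABH11} showed that approachability strategies can be built from no-regret algorithms. Shimkin \cite{Shi15} gave a direct scheme that applies Online Convex Optimization (OCO) to the support function of $S$, and turns a regret bound $a(T)$ into the rate $a(T)/T$. He also found that the shape of the target matters. If its outer normal is Lipschitz, and rewards are averaged over the agent's mixed action, then Blackwell's algorithm converges at rate $O(\log T/T)$.

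Later work extended these reductions to other norms and to adaptive algorithms \cite{Kwo21,Kwo26}, and showed that the classical reduction can lose the optimal rate of an individual game \cite{DMM24}. Mannor and Perchet \cite{MP13} gave conditions for the rate $1/T$, which involve both the game and the target. Martingale bounds in terms of the geometry of the reward space appear in \cite{RST10}. As far as we know, Shimkin's bound has remained the only improvement on $T^{-1/2}$ that follows from the regularity of the target alone, and no matching lower bound was available.

Parallel results exist in online learning. Uniformly convex losses lead to regret between $\log T$ and $\sqrt T$ \cite{ST10}, and curved decision sets lead to fast rates under suitable conditions on the data \cite{HLGS17,KdP20}. These results concern classes defined by a convexity exponent, while we seek matching bounds for each individual set.

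The present paper finds the minimax rate of every compact convex target, up to a constant that depends on neither the target, the horizon nor the dimension (Theorem \ref{thm:exact}). The rate is attained by Shimkin's scheme, provided that regret is measured against unit vectors only. We then evaluate the rate geometrically (Theorem \ref{thm:curv}). The resulting upper bound has the form of Shimkin's logarithmic bound, except that stage $t$ is charged only for the curvature that is visible at resolution $t^{-1/2}$. It requires no smoothness, and it is optimal for smooth targets, for targets with corners, and for all the power laws in between.

Section \ref{sec:model} sets up the problem. Section \ref{sec:main} states the main results and presents two algorithms, and Section \ref{sec:lower} establishes the lower bounds. Section \ref{sec:black} examines Blackwell's algorithm in two fixed games. Three technical proofs are deferred to the Appendix.

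{\em Notation:} We write $\|\cdot\|$ for the Euclidean norm, $B_2$ for its closed unit ball, and $\dist(r,S)$ for the distance from $r$ to $S$. The letters $c,C$ denote positive universal constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. The \emph{direction} of $v$ is $v/\|v\|$, or an arbitrary unit vector if $v=0$. Martingales are defined on finite probability spaces with a filtration $(\cF_t)$. We set $\E_t=\E[\,\cdot\,|\cF_t]$ and $\Delta M_t=M_t-M_{t-1}$.

\section{Model and Background}\label{sec:model}

\subsection{Approachability}
We use the model of \cite{Shi15}. A game consists of finite action sets $I,J$ and a reward function $r:I\times J\to\reals^d$, extended bilinearly to mixed actions. Let $\cR$ be the range of this extension. At stage $t$ the agent selects a mixed action $x_t$ as a function of $j_1,\dots,j_{t-1}$, and Nature selects $j_t\in J$. Put
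\[
r_t=r(x_t,j_t),\qquad R_T=\sum_{t=1}^Tr_t,\qquad \br_T=R_T/T .
\]

Throughout, $d\ge2$ and $S\subset\reals^d$ is nonempty, compact and convex. It is \emph{approachable} if some strategy ensures $\dist(\br_T,S)\to0$ uniformly over Nature's sequences. Its support function is $h(w)=\max_{s\in S}\inner ws$, and $s(w)$ denotes a maximizer. By Blackwell's theorem \cite{Bla56}, each of the following conditions is equivalent to approachability:
\begin{align}
&\text{for every $w$ there is $x$ with } \inner w{r(x,j)}\le h(w)\text{ for all }j\in J; \label{primal}\\
&\text{for every mixed action $y$ of Nature there is $x$ with } r(x,y)\in S. \label{dual}
\end{align}

Fix $L>0$ with $L\ge2\,\diam(S)$. Let $\cG(S,L)$ be the class of games in which $S$ is approachable and
$\|\cR-S\|:=\max_{r\in\cR,s\in S}\|r-s\|\le L$.
The restriction on $L$ is only a normalization, since $\diam(S)\le2\|\cR-S\|$ in any game. The \emph{minimax rate} of $S$ is
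\[
V_T=V_T(S,L)=\sup_{\text{games in }\cG(S,L)}\ \inf_{\text{strategies}}\ \max_{j_1,\dots,j_T}\dist(\br_T,S).
\]
The strategy in this definition may depend on both the game and $T$.

\subsection{Steering by OCO}
In the scheme of \cite{Shi15}, a \emph{steering rule} computes $w_t\in B_2$ from $r_1,\dots,r_{t-1}$, and the agent plays an action $x_t$ that satisfies \eqref{primal} for $w_t$. The convex functions $f_t(w)=h(w)-\inner w{r_t}$ then obey $f_t(w_t)\le0$. Since
\begin{equation}\label{distance}
\dist(r,S)=\max_{w\in B_2}\{\inner wr-h(w)\},
\end{equation}
the regret of the steering rule on $(f_t)$ is an upper bound on $T\dist(\br_T,S)$.

We will also use the signed distance
\[
\sd(r)=\max_{\|u\|=1}\{\inner ur-h(u)\},
\]
which equals $\dist(r,S)$ outside $S$ and $-\dist(r,\partial S)$ on $S$. Call $(s,w)$ a \emph{normal pair} if $s\in S$, $\|w\|=1$ and $\inner ws=h(w)$. By taking a nearest boundary point, every $p\in\reals^d$ can be written as
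\begin{equation}\label{foot}
p=s'+\sd(p)\,w'\quad\text{for some normal pair }(s',w').
\end{equation}

The smoothness assumption of \cite{Shi15} is that $\|w-w'\|\le\kappa_\infty\|s-s'\|$ for all normal pairs $(s,w)$, $(s',w')$. We let $\kappa_\infty$ be the least such constant. Under this assumption it is shown there that Blackwell's algorithm, which steers along $\br_{t-1}$ minus its projection onto $S$, satisfies
\begin{equation}\label{shimkin}
\dist(\br_T,S)\le \kappa_\infty\,\diam(\cR)\,\|\cR-S\|\,\frac{1+\ln T}{T}.
\end{equation}

\section{Rate-Optimal Approachability}\label{sec:main}

\subsection{The Minimax Rate}
For a martingale $M=(M_0,\dots,M_T)$ in $B_2$, define its variation and its cumulative Jensen gap by
\begin{align*}
G(M)&=\sum_{t=1}^T\E\|\Delta M_t\|,\\
K(M)&=\sum_{t=0}^{T-1}\E[h(M_T)-h(M_t)]=\sum_{t=1}^Tt\,\E[h(M_t)-h(M_{t-1})]\ \ge0 .
\end{align*}
Let $\cM_T$ be the class of such martingales with $\|M_T\|=1$, and set
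\[
\Gamma_T=\sup_{M\in\cM_T}\{L\,G(M)-K(M)\}.
\]
One may think of $M_t$ as the forecast, after $t$ stages, of the direction in which the target will be missed. Nature gains from each revision of this forecast, and pays for the uncertainty that remains in it. Orthogonality of the increments gives $\Gamma_T\le L\sqrt T$. Appending a constant step shows that $\Gamma_T$ is nondecreasing.

\begin{theorem}\label{thm:exact}
For every $S$, $L$ and $T\ge1$,
\[
c\,\frac{\Gamma_T}{T}\le V_T\le\frac{\Gamma_T}{T}.
\]
Moreover, a single steering rule, which depends only on $S$ and $L$, guarantees $\dist(\br_T,S)\le4\Gamma_T/T$ for all $T$ and in all games of $\cG(S,L)$.
\end{theorem}

To evaluate this rate, define the \emph{curvature of $S$ at resolution $\delta>0$} by
\[
\kappa(\delta)=\max\frac{\|w-w'\|}{\|s-s'\|+\delta},
\qquad\text{and put}\quad\kappa_t=\kappa(L/\sqrt t),
\]
where the maximum is over normal pairs $(s,w)$, $(s',w')$. Clearly $\kappa(\delta)$ is nonincreasing, $\delta\kappa(\delta)$ is nondecreasing, and
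$2/(\diam(S)+\delta)\le\kappa(\delta)\le2/\delta$.
In particular $\kappa_1\ge1/L$, and $\kappa_t$ increases to $\kappa_\infty\in(0,\infty]$.

\begin{theorem}\label{thm:curv}
For every $S$, $L$ and $T\ge1$,
\begin{equation}\label{sandwich}
c\,\frac{L^2}{T}\max_{1\le t\le T}\Big\{\kappa_t\ln\frac{eT}{t}\Big\}\ \le\ V_T\ \le\ \frac{2L^2}{T}\sum_{t=1}^T\frac{\kappa_t}{t}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:rates}\
\begin{itemize}
\item[(i)] Every target has $V_T\ge cL\ln(eT)/T$.
\item[(ii)] $V_T=O(\ln T/T)$ if and only if $\kappa_\infty<\infty$. In that case $V_T\asymp\kappa_\infty L^2\ln T/T$ for all large $T$.
\item[(iii)] For $0<\alpha<1$, $V_T=O(T^{-(1+\alpha)/2})$ if and only if there is $H<\infty$ with $\|w-w'\|\le H\|s-s'\|^\alpha$ for all normal pairs.
\item[(iv)] If each boundary point has a unique unit normal, then $V_T=o(T^{-1/2})$. Otherwise $V_T=\Theta(T^{-1/2})$.
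\end{itemize}
\end{corollary}
\proof
For (i), take $t=1$ on the left of \eqref{sandwich}. For (ii), take $t=\lceil\sqrt T\rceil$ on the left and use $\kappa_t\le\kappa_\infty$ on the right.

The H\"older condition gives $\kappa(\delta)\le H\delta^{\alpha-1}$, hence the rate in (iii). Conversely, that rate and the choice $t=T$ give $\kappa_T=O(T^{(1-\alpha)/2})$. By monotonicity, $\kappa(\delta)=O(\delta^{\alpha-1})$ on $(0,L]$. Now let $\delta\downarrow\|s-s'\|$ in $\|w-w'\|\le\kappa(\delta)(\|s-s'\|+\delta)$.

If normals are unique, they are uniformly continuous by compactness. Then $\delta\kappa(\delta)\to0$ as $\delta\to0$, so $\kappa_t=o(\sqrt t)$. Two normals $w\ne w'$ at one point give $\|w-w'\|\le\delta\kappa(\delta)\le2$. Both cases of (iv) follow from \eqref{sandwich}.
\qed

Since $\sum_{t\le T}1/(t\ln(eT/t))\le1+\ln\ln(eT)$, the two sides of \eqref{sandwich} always agree up to a factor of order $\log\log T$. The next result, proved in the Appendix, shows that each side can be the true rate. Thus the function $\kappa$ cannot replace $\Gamma_T$ in Theorem \ref{thm:exact}.

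\begin{proposition}\label{prop:gap}
Let $L=8$. For arbitrarily large $T$ there are planar targets $S^-,S^+$ such that $\kappa_{S^-}(\delta)\asymp\kappa_{S^+}(\delta)$ for all $\delta>0$, while
\[
V_T(S^-,L)\asymp\frac{\ln T}{T},\qquad V_T(S^+,L)\asymp\frac{\ln T\,\ln\ln T}{T}.
\]
\end{proposition}

\subsection{The General Algorithm}
We turn $\Gamma_T$ into a potential function, following the relaxation method of \cite{RSS12}. Fix $T$. For $0\le t\le T$ and $R\in\reals^d$, let
\[
\Phi_t(R)=\sup\ \E\Big[\inner{M_T}{R}-Th(M_T)+\sum_{k=t+1}^T\big(L\|\Delta M_k\|+h(M_{k-1})\big)\Big],
\]
where the supremum is over martingales $(M_t,\dots,M_T)$ with $\|M_T\|=1$. This function is finite and $1$-Lipschitz, and $\Phi_0(0)=\Gamma_T$. Constant martingales show that $\Phi_t(R)\ge t\,\sd(R/t)$ for $t\ge1$. Let $\cR_L=\{r:\|r-s\|\le L\text{ for all }s\in S\}$.

\begin{algorithm}[Optimal steering for horizon $T$]\label{alg:opt}
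At stage $t\le T$, choose
\[
w_t\in\argmin_{w\in B_2}\ \max_{r\in\cR_L}\{\Phi_t(R_{t-1}+r)+h(w)-\inner wr\},
\]
and play an action $x_t$ that satisfies \eqref{primal} for $w_t$.
\end{algorithm}

\begin{proposition}\label{prop:opt}
For any sequence $r_1,r_2,\ldots\in\cR_L$ and any $t\le T$, this rule satisfies
\begin{equation}\label{sphere}
\sum_{k=1}^tf_k(w_k)-\min_{\|u\|=1}\sum_{k=1}^tf_k(u)\le\Gamma_T .
\end{equation}
Consequently $t\,\dist(\br_t,S)\le\Gamma_T$ in every game of $\cG(S,L)$.
\end{proposition}
\proof
Fix $R$, $\eta>0$ and a finitely supported random vector $r\in\cR_L$. Conditionally on $r$, draw a martingale $(M_t,\dots,M_T)$ that is $\eta$-optimal for $\Phi_t(R+r)$, and include $r$ in $\cF_t$. Prefix it by the constant $M_{t-1}=w:=\E M_t$. Using the resulting martingale in the definition of $\Phi_{t-1}$ gives
\[
\Phi_{t-1}(R)\ge\E\Phi_t(R+r)-\eta-\E\inner{M_t}{r}+L\E\|M_t-w\|+h(w).
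\]
For any $s\in S$ we have $\E\inner{M_t-w}{r}=\E\inner{M_t-w}{r-s}\le L\E\|M_t-w\|$. Letting $\eta\to0$, we obtain
\[
\min_{w\in B_2}\E[\Phi_t(R+r)+h(w)-\inner wr]\le\Phi_{t-1}(R).
\]
The expectation is linear in the law of $r$, and is convex and continuous in $w$ on a compact convex set. By the minimax theorem, one $w$ satisfies the inequality for all $r\in\cR_L$. Hence $\Phi_t(R_t)+f_t(w_t)\le\Phi_{t-1}(R_{t-1})$. Summation gives $\sum_{k\le t}f_k(w_k)+t\,\sd(\br_t)\le\Gamma_T$, which is \eqref{sphere}. The last claim follows from $f_k(w_k)\le0$ and $\Gamma_T\ge0$.
\qed

This proves $V_T\le\Gamma_T/T$. To remove the dependence on the horizon, restart the algorithm on consecutive blocks of lengths
\[
T_i=\max\{T:\Gamma_T\le2^i\Gamma_1\},\qquad i=0,1,\dots
\]
These are finite by Corollary \ref{cor:rates}(i), whose proof does not use restarts. Suppose that stage $T$ lies in block $i$. By convexity of $S$, the errors of the blocks add up to at most $T\dist(\br_T,S)\le2^{i+1}\Gamma_1$. If $i\ge1$ then $T>T_{i-1}$, so $\Gamma_T>2^{i-1}\Gamma_1$. In all cases $T\dist(\br_T,S)\le4\Gamma_T$, as claimed in Theorem \ref{thm:exact}.

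\begin{remark}
The restriction to unit vectors in \eqref{sphere}, which is implicit in the proof of \eqref{shimkin} in \cite{Shi15}, is essential. Against all of $B_2$, every steering rule has worst-case regret at least $cL\sqrt T$, whatever the target. Indeed, take a normal pair $(s,w)$ and $r_t=s\pm\frac L2w$ with independent fair signs. Then $\E f_t(w_t)\ge0$, while the better of the comparators $0$ and $w$ has expected total loss at most $-cL\sqrt T$.
\end{remark}

\subsection{A Gradient-Based Algorithm}
We do not claim that Algorithm \ref{alg:opt} is efficient. The upper bound of Theorem \ref{thm:curv} is attained by a much simpler rule. It rests on the fact that every support function is strongly convex along the sphere, up to an additive error. A similar exchange of regularity for slack is used in universal gradient methods \cite{Nes15}.

\begin{lemma}\label{lem:sc}
Let $\delta>0$ and $\kappa\ge\kappa(\delta)$. For every normal pair $(s,w)$ and unit vector $u$,
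\[
h(u)-\inner us\ge\frac{1-\inner uw}{2\kappa}-\kappa\delta^2 .
\]
\end{lemma}
\proof
Let $\lambda=1/(2\kappa)$, $p=s-\lambda w$ and $\gamma=\lambda+\sd(p)$. The claim is equivalent to $\gamma\le\kappa\delta^2$. Taking $u=w$ in the definition of $\sd(p)$ shows that $\gamma\ge0$. Choose $(s',w')$ as in \eqref{foot} and put $\beta=\|w-w'\|$. Since $\sd(p)=\inner{w'}p-h(w')$,
\[
\gamma=\lambda(1-\inner{w'}w)+\inner{w'}s-h(w')\le\lambda\beta^2/2 .
\]
Also $s-s'=\lambda w-(\lambda-\gamma)w'$, so that
\[
\|s-s'\|^2=\gamma^2+\lambda(\lambda-\gamma)\beta^2\le\lambda^2\beta^2 .
\]
The definition of $\kappa(\delta)$ now gives $\beta\le\kappa(\lambda\beta+\delta)$, that is, $\beta\le2\kappa\delta$. Therefore $\gamma\le\kappa\delta^2$.
\qed

\begin{algorithm}[Gradient steering]\label{alg:grad}
Set $\theta_0=0$ and $\lambda_t=1/(2\kappa_t)$. At each stage $t\ge1$:
\begin{itemize}
\item[1.] Let $w_t$ be the direction of $\theta_{t-1}$.
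\item[2.] Play an action $x_t$ that satisfies \eqref{primal} for $w_t$, and observe $r_t$.
\item[3.] Update $\theta_t=\theta_{t-1}+r_t-s(w_t)+\lambda_tw_t$.
\end{itemize}
\end{algorithm}
The vector $r_t-s(w_t)$ is a negative subgradient of $f_t$ at $w_t$. As in \cite{BS15}, the rule accumulates differences between rewards and target points. Here the target point $s(w_t)-\lambda_tw_t$ is shifted inward, which damps the changes in $w_t$.

\begin{proposition}\label{prop:grad}
In every game of $\cG(S,L)$, Algorithm \ref{alg:grad} guarantees
\[
\dist(\br_T,S)\le\frac{2L^2}{T}\sum_{t=1}^T\frac{\kappa_t}t,\qquad T\ge1 .
\]
This remains true if $(\kappa_t)$ is replaced, in the algorithm and in the bound, by any nondecreasing sequence of upper estimates.
\end{proposition}
\proof
Let $\Lambda_t=\sum_{k\le t}\lambda_k\ge t\lambda_t$. Since $\inner{w_t}{r_t-s(w_t)}\le0$,
\[
\|\theta_t\|^2\le(\|\theta_{t-1}\|+\lambda_t)^2+L^2 .
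\]
By induction, using $\sqrt{a^2+L^2}\le a+L^2/(2a)$,
\[
\|\theta_T\|\le\Lambda_T+\sum_{t=1}^T\frac{L^2}{2\Lambda_t}\le\Lambda_T+L^2\sum_{t=1}^T\frac{\kappa_t}{t}.
\]
For a unit vector $u$, Lemma \ref{lem:sc} with $\delta=L/\sqrt t$ gives
\begin{align*}
\inner u{r_t}-h(u)&=\inner u{\theta_t-\theta_{t-1}}+\inner u{s(w_t)}-h(u)-\lambda_t\inner u{w_t}\\
&\le\inner u{\theta_t-\theta_{t-1}}-\lambda_t+L^2\kappa_t/t .
\end{align*}
Sum over $t$ and maximize over $u$.
\qed

\section{Lower Bounds}\label{sec:lower}

Lower bounds on regret are commonly obtained from martingales and Jensen gaps \cite{AABR09,ST10}. A regret lower bound does not suffice here, because the agent need not use a steering rule and can influence the rewards. We therefore construct games in which the agent can cancel any drift, but cannot cancel the noise.

\subsection{From Martingales to Games}
For a martingale $M$ in $B_2$, let $P_t$ be the orthogonal projection onto $M_{t-1}^\perp$. Define the tangential variation
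\[
G^\perp(M)=\sum_{t=1}^T\E\big[\|P_t\Delta M_t\|\,\mathbf 1\{\|M_{t-1}\|\ge\tfrac12\}\big].
\]

\begin{lemma}\label{lem:game}
Every martingale $(M_0,\dots,M_T)$ in $B_2$ satisfies
\[
TV_T\ge\frac L{16}G^\perp(M)-K(M).
\]
\end{lemma}
\proof
By conditioning on the best atom of $\cF_0$, we may assume that $\cF_0$ is trivial.

\emph{The noise.} If $\|M_{t-1}\|<\frac12$, put $z_t=0$. Otherwise let $u$ be the direction of $M_{t-1}$, let $v=P_t\Delta M_t/\|P_t\Delta M_t\|$ with $0/0=0$, and put
\[
z_t=\frac L8(u+v-b),\qquad b=\frac{\E_{t-1}[\inner u{M_t}v]}{\|M_{t-1}\|}.
\]
Both $v$ and $b$ are orthogonal to $u$, and $\|b\|\le2$, so $\|z_t\|\le\sqrt{10}L/8$. Write $M_t=\inner u{M_t}u+P_t\Delta M_t$. The martingale property and the choice of $b$ cancel the cross terms, and leave
\[
\E_{t-1}[M_tz_t^\top]=\frac L8\big(\|M_{t-1}\|uu^\top+N\big),\qquad N=\E_{t-1}\big[\|P_t\Delta M_t\|vv^\top\big].
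\]
Here $N$ is positive semidefinite, $Nu=0$, and $\tr N=\E_{t-1}\|P_t\Delta M_t\|\le1$. The trace of $\|M_{t-1}\|uu^\top+N$ exceeds its largest eigenvalue by at least $\min\{\|M_{t-1}\|,\tr N\}\ge\frac12\tr N$. Hence
\begin{equation}\label{noise}
\E_{t-1}\inner{M_t}{Az_t}\ge\frac L{16}\E_{t-1}\|P_t\Delta M_t\|
\end{equation}
for every matrix $A$ in $\mathcal A_0=\mathrm{conv}\{\mathrm{Id}-aa^\top:\|a\|=1\}$.

\emph{The game.} Fix $0<\eta\le\frac14$. Take a polytope of matrices that contains $\mathcal A_0$ and lies within operator-norm distance $\eta$ of it. The agent's actions are its vertices. Nature has one action for each $t$ and each atom of $\cF_t$, and this action carries the value $(s,z)$ of $(s(M_{t-1}),z_t)$ on the atom. The reward is $s+Az$.

All rewards are within $\diam(S)+\frac54\cdot\frac{\sqrt{10}}8L\le L$ of all points of $S$. Suppose a mixed action of Nature has mean $(\bar s,\bar z)$. The agent can mix so that the mean of $A$ is $\mathrm{Id}-aa^\top$, with $a$ the direction of $\bar z$. The reward is then $\bar s\in S$. By \eqref{dual}, the game belongs to $\cG(S,L)$.

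\emph{The bound.} Let Nature play at stage $t$ the realized atom of $\cF_t$. For any strategy, $x_t$ is $\cF_{t-1}$-measurable and $r_t$ is $\cF_t$-measurable. By \eqref{distance} and \eqref{noise},
\begin{align*}
T\,\E\dist(\br_T,S)&\ge\E[\inner{M_T}{R_T}-Th(M_T)]=\sum_{t=1}^T\E[\inner{M_t}{r_t}-h(M_T)]\\
&\ge\sum_{t=1}^T\E[h(M_{t-1})-h(M_T)]+\frac L{16}G^\perp(M)-\eta LT .
\end{align*}
Some sequence of Nature's actions attains at least the expectation. Let $\eta\to0$.
\qed

\subsection{The Curvature Bound}
We now prove the lower bound of Theorem \ref{thm:curv}. As in the logarithmic lower bound for quadratic losses \cite{ABRT08}, the martingale makes a step of order $1/k$ at stage $k$. A random starting point takes the place of smoothness.

Fix $t\le T$, and write $\delta=L/\sqrt t$ and $\kappa=\kappa_t$. Let $(s,w)$, $(s',w')$ attain $\kappa(\delta)$, and put $\beta=\|w-w'\|/2$. Then
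\[
\kappa\delta/2\le\beta\le1,\qquad\|s-s'\|\le2\beta/\kappa .
\]
Since $d\ge2$, there are orthonormal vectors $u,v$ with $w=\sqrt{1-\beta^2}\,u-\beta v$ and $w'=\sqrt{1-\beta^2}\,u+\beta v$. Translating $S$ changes neither $V_T$ nor $K$, so assume $s(u)=0$. Then $h\ge0$, $h(u)=0$ and $\inner{w+w'}{s}\le0$. Therefore
\[
h(w)+h(w')\le\inner{w'}{s'-s}\le\inner{w'-w}{s'-s}\le4\beta^2/\kappa .
\]
The function $\varphi(\xi)=h(u+\xi v)$ is convex and nonnegative. Subadditivity of $h$ and $h(u)=0$ give $\varphi(-\beta)\le h(w)$ and $\varphi(\beta)\le h(w')$. Bounding the slopes of $\varphi$ at $\pm\beta/2$ by chords, we find that the measure $\mu=\varphi''$ satisfies
\begin{equation}\label{mass}
\mu([-\beta/2,\beta/2])\le\frac{\varphi(\beta)+\varphi(-\beta)}{\beta/2}\le\frac{8\beta}\kappa .
\end{equation}

Let $a=1/512$ and $\sigma_k=a\kappa L/k$. Put $X_k=0$ for $k<t$. Call a stage $k\ge t$ \emph{active} if $|X_{k-1}|\le\beta/8$. At an active stage let $X_k=X_{k-1}\pm\sigma_k$ with a fair sign, and otherwise let $X_k=X_{k-1}$. For $k\ge t$ we have $\sigma_k\le2a\beta$, so $|X_k|\le\beta/4$. Also $\sum_{k\ge t}\sigma_k^2\le2a^2\kappa^2\delta^2\le8a^2\beta^2$. By Chebyshev's inequality, each stage $k\ge t$ is active with probability at least $\frac12$.

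For $|U|\le\beta/4$, apply Lemma \ref{lem:game} to
\[
M_k=\tfrac12\big(u+(U+X_k)v\big),
\]
whose norm lies in $[\frac12,1]$. Then average the resulting inequality over $U$, uniformly on $[-\beta/4,\beta/4]$. At an active stage $\|P_k\Delta M_k\|\ge\sigma_k/4$. The identity
\[
\varphi(\xi+\sigma)+\varphi(\xi-\sigma)-2\varphi(\xi)=\int(\sigma-|y-\xi|)_+\,d\mu(y)
\]
and \eqref{mass} show that, at such a stage, the average of $\E_{k-1}h(M_k)-h(M_{k-1})$ is at most
$\frac14\cdot\frac2\beta\cdot\sigma_k^2\cdot\frac{8\beta}\kappa=4\sigma_k^2/\kappa$. Hence
\[
TV_T\ge\frac12\sum_{k=t}^T\Big(\frac{L\sigma_k}{64}-\frac{4k\sigma_k^2}{\kappa}\Big)\ge2^{-17}\kappa_tL^2\ln\frac{T+1}t .
\]
Finally, use this bound with $t'=\lceil t/2\rceil$ in place of $t$. Since $\kappa_{t'}\ge\kappa_t/\sqrt2$ and $(T+1)/t'\ge\max\{2,T/t\}$, the left inequality in \eqref{sandwich} follows. Together with Proposition \ref{prop:grad}, this proves Theorem \ref{thm:curv}.
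\qed

\subsection{The Matching Bound}
Lemma \ref{lem:game} falls short of Theorem \ref{thm:exact} in two ways. It counts only tangential variation, and it weighs this variation by $L/16$ instead of $L$. The following two lemmas, proved in the Appendix, remove these losses. The first shows that the full variation is controlled by the gap and the minimax rate. The second shows that speeding up a martingale by a factor $N$ divides its gap by about $N$, and its variation by only about $\sqrt N$.

\begin{lemma}\label{lem:radial}
Every $M\in\cM_T$ satisfies $L\,G(M)\le C\,(K(M)+TV_T)$.
\end{lemma}

\begin{lemma}\label{lem:speed}
For every $M\in\cM_T$ and integer $N\ge1$ there is $M'\in\cM_T$ with
\[
G(M)\le(\sqrt{8N}+2)\,G(M'),\qquad K(M')\le K(M)/N+9L .
\]
\end{lemma}

\noindent{\bf Proof of Theorem \ref{thm:exact}:}\ \
Only the lower bound remains. Given $M\in\cM_T$, apply Lemma \ref{lem:radial} to the martingale $M'$ of Lemma \ref{lem:speed}:
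\[
L\,G(M)\le C(\sqrt{8N}+2)\big(K(M)/N+9L+TV_T\big).
\]
Choose a universal $N$ with $C(\sqrt{8N}+2)\le N$. Then $L\,G(M)-K(M)\le N(9L+TV_T)$. Since $TV_T\ge cL$ by Corollary \ref{cor:rates}(i), we conclude that $\Gamma_T\le C\,TV_T$.
\qed

\section{Blackwell's Algorithm in Two Small Games}\label{sec:black}

The games of Lemma \ref{lem:game} depend on the horizon. We next show that the logarithmic and H\"older rates also occur in fixed $2\times2$ games, and compare Blackwell's algorithm with the optimum. In both games $I=J=\{-1,1\}$, and a mixed action is identified with its mean in $[-1,1]$.

\subsection{A Smooth Target}
Let $r(x,j)=(\frac{x+j}2,\,xj)$. Let $S$ be the convex hull of the discs of radius $\frac12$ that touch the parabola $\{(a,a^2)\}$ from above at points with $|a|\le1$. These discs lie above the parabola, whose curvature is at most $2$. The target has $\kappa_\infty\le2$, and it is approachable since $r(y,y)=(y,y^2)\in S$.

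\begin{proposition}
In this game, for every strategy and every $T$, some sequence of Nature's actions gives $\dist(\br_T,S)\ge\ln T/(15T)$. Thus no algorithm can remove the logarithm from \eqref{shimkin}.
\end{proposition}
\proof
Let $m_0=0$, draw $j_t$ with conditional mean $m_{t-1}$, and set $m_t=m_{t-1}+(j_t-m_{t-1})/(2t)$. This is a martingale in $[-1,1]$. With $v_t=1-\E m_{t-1}^2$,
\[
\E m_t^2-\E m_{t-1}^2=\frac{v_t}{4t^2},\qquad
\E[m_Tj_t]=\E m_{t-1}^2+\frac{v_t}{2t},\qquad
\E[m_Tx_t]=\E[j_tx_t].
\]
The first identity gives $v_t\ge\prod_{k\ge1}(1-\frac1{4k^2})=2/\pi$. The vector $w=(2m_T,-1)$ has $\|w\|\le\sqrt5$ and $h(w)\le m_T^2$. By \eqref{distance},
\[
\sqrt5\,T\,\E\dist(\br_T,S)\ge\sum_{t=1}^T\Big(\frac{v_t}{2t}+\E m_{t-1}^2-\E m_T^2\Big)=\sum_{t=1}^T\frac{v_t}{4t}\ge\frac{\ln T}{2\pi}.
\]
\qed

\subsection{A H\"older Target}
Let $r(x,j)=(j,\,1-xj)$, and let $S$ be the unit ball of $\ell_p$ in the plane, where $1<p<2$. It is approachable, since $r(\mathrm{sign}\,y,y)=(y,1-|y|)\in S$.

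\begin{proposition}
The optimal rate in this game is $\Theta(T^{-p/2})$, and Algorithm \ref{alg:grad} attains it. For Blackwell's algorithm, with any selection in \eqref{primal}, there is a sequence of Nature's actions such that
\[
\dist(\br_T,S)\ge c\,T^{-\max\{p-1,\,1/2\}},\qquad T\ge4 .
\]
\end{proposition}
\proof
The normal of $S$ is $(p-1)$-H\"older, so Proposition \ref{prop:grad} gives the rate $O(T^{-p/2})$. Let $q=p/(p-1)>2$, and note that for $\xi\ge0$,
\begin{equation}\label{lq}
h(\pm\xi,1)=(1+\xi^q)^{1/q}\le1+\min\{\xi,\xi^q/q\}.
\end{equation}
Against independent fair signs, the second coordinate of $\br_T$ has mean $1$ under any strategy. The first has mean absolute value at least $\nu=(3T)^{-1/2}$, by the fourth moment inequality. Use $(\pm\xi,1)/\sqrt2$ in \eqref{distance}, with $\xi=\nu^{p-1}$ and the sign of the first coordinate. This gives $\sqrt2\,\E\dist(\br_T,S)\ge\xi\nu-\xi^q/q=\nu^p/p$.

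Against Blackwell's algorithm, choose $j_t$ with $x_tj_t\le0$ at odd stages, and $j_t=-j_{t-1}$ at even stages. Let $D_t=-\sum_{k\le t}x_kj_k$, so that $\dist(\br_t,S)\ge D_t/t$. Odd stages do not decrease $D$.

Suppose that $t$ is odd and $D_t\ge0$, and by symmetry that $j_t=1$. Then $\br_t=(1/t,\,1+D_t/t)\notin S$. Its projection $(a,b)$ has positive coordinates. The steering vector is proportional to $(\xi,1)$, where
\[
\xi=(a/b)^{p-1},\qquad 1/t-a=\xi\,(D_t/t+1-b),\qquad 1-b\le a\le1/t .
\]
Distinguishing the cases $a\ge1/(2t)$ and $a<1/(2t)$, we get
\[
\xi\ge\min\Big\{(2t)^{1-p},\ \frac1{2(D_t+1)}\Big\}.
\]
Condition \eqref{primal} for $j=1$ forces $x_{t+1}\ge1+\xi-h(\xi,1)$. By \eqref{lq} this is nonnegative, and it is at least $\xi/2$ when $t\ge3$, since then $\xi\le1$. As $D_{t+1}=D_t+x_{t+1}$, induction shows that $D$ is nondecreasing.

Thus either $D_T\ge\sqrt T$, or every even stage in $[4,T]$ adds at least $c\min\{T^{1-p},T^{-1/2}\}$ to $D$. In both cases $D_T\ge c\min\{T^{2-p},\sqrt T\}$.
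\qed

For $p=3/2$, for instance, Blackwell's algorithm gains nothing over $T^{-1/2}$, while the optimal rate is $T^{-3/4}$.

We close with the scope of these results. The quantity $V_T$ is a worst case over games, and a particular game may allow faster convergence \cite{MP13}. Also, as in \cite{Shi15}, the upper bounds concern the rewards $r(x_t,j_t)$. Sampling pure actions from $x_t$ generally adds fluctuations of order $T^{-1/2}$.

\begin{thebibliography}{99}
\bibitem{AABR09} J.~Abernethy, A.~Agarwal, P.~L.~Bartlett and A.~Rakhlin. A stochastic view of optimal regret through minimax duality. COLT, 2009.
\bibitem{ABH11} J.~Abernethy, P.~L.~Bartlett and E.~Hazan. Blackwell approachability and no-regret learning are equivalent. COLT, 2011.
\bibitem{ABRT08} J.~Abernethy, P.~L.~Bartlett, A.~Rakhlin and A.~Tewari. Optimal strategies and minimax lower bounds for online convex games. COLT, 2008.
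\bibitem{BS15} A.~Bernstein and N.~Shimkin. Response-based approachability with applications to generalized no-regret problems. {\em JMLR} 16, 2015.
\bibitem{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. {\em Pacific J. Math.} 6:1--8, 1956.
\bibitem{DMM24} C.~Dann, Y.~Mansour, M.~Mohri, J.~Schneider and B.~Sivan. Rate-preserving reductions for Blackwell approachability. arXiv:2406.07585, 2024.
\bibitem{HLGS17} R.~Huang, T.~Lattimore, A.~Gy\"orgy and C.~Szepesv\'ari. Following the leader and fast rates in linear prediction: curved constraint sets and other regularities. arXiv:1702.03040, 2017.
\bibitem{KdP20} T.~Kerdreux, A.~d'Aspremont and S.~Pokutta. Projection-free optimization on uniformly convex sets. arXiv:2004.11053, 2020.
\bibitem{Kwo21} J.~Kwon. Refined approachability algorithms and application to regret minimization with global costs. {\em JMLR} 22, 2021.
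\bibitem{Kwo26} J.~Kwon. A general class of adaptive algorithms for approachability, regret and optimization. arXiv:2612.35471, 2026.
\bibitem{MP13} S.~Mannor and V.~Perchet. Approachability, fast and slow. COLT, 2013.
\bibitem{Nes15} Yu.~Nesterov. Universal gradient methods for convex optimization problems. {\em Math. Programming} 152, 2015.
\bibitem{RSS12} A.~Rakhlin, O.~Shamir and K.~Sridharan. Relax and randomize: from value to algorithms. NIPS, 2012.
\bibitem{RST10} A.~Rakhlin, K.~Sridharan and A.~Tewari. Online learning: beyond regret. arXiv:1011.3168, 2010.
\bibitem{Shi15} N.~Shimkin. An online convex optimization approach to Blackwell's approachability. arXiv:1503.00255, 2015; {\em JMLR} 17, 2016.
\bibitem{ST10} K.~Sridharan and A.~Tewari. Convex games in Banach spaces. COLT, 2010.
\end{thebibliography}

\appendix
\section*{Appendix}

\noindent{\bf Proof of Lemma \ref{lem:radial}:}\ \
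Write $W=TV_T$, and recall that $W\ge cL$. Let $t_0=\lceil(W/L)^2\rceil$. Since $\sum_t\E\|\Delta M_t\|^2\le1$, the stages $t\le t_0$ contribute at most $L\sqrt{t_0}\le CW$ to $L\,G(M)$. We may therefore assume $t_0<T$. Split the remaining stages into blocks $k<t\le\min\{2k,T\}$, where $k$ runs over the numbers $t_0,2t_0,4t_0,\dots$ below $T$.

Fix a block. Let $u$ be the direction of $M_k$, and put
\[
Y=1-\inner u{M_T}\in[0,2],\qquad Q_k=\E Y^2 .
\]
Call a stage $t$ of the block \emph{good} if $\inner u{M_{t-1}}\ge\frac12$. At a good stage $\|M_{t-1}\|\ge\frac12$, and the direction $v$ of $M_{t-1}$ has $\inner uv\ge\frac12$. Write $\Delta M_t=P_t\Delta M_t+av$ and take the inner product with $u$ to bound $|a|$. This gives
\[
\|\Delta M_t\|\le3\|P_t\Delta M_t\|+2|\inner u{\Delta M_t}| .
\]
The terms $\inner u{\Delta M_t}$ are the increments of the martingale $-\E_tY$, $t\ge k$. So their expected absolute values sum to at most $\sqrt{kQ_k}$ over the block. A stage fails to be good with probability $\Prob(\E_{t-1}Y>\frac12)\le4Q_k$. By Cauchy--Schwarz, such stages contribute at most $2\sqrt{kQ_k}$ to $G(M)$. Summing over the blocks, and bounding $G^\perp(M)$ by Lemma \ref{lem:game}, we obtain
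\begin{equation}\label{blocks}
L\,G(M)\le CW+48\,(K(M)+W)+4\sum_kL\sqrt{kQ_k}.
\end{equation}

To bound $Q_k$, let $t_1=\lceil\sqrt{Tt_0}\rceil\le T$, $\delta=L/\sqrt{t_1}$ and $\kappa=\kappa(\delta)$. Put
\[
D=h(M_T)-\inner{M_T}{s(u)}\ge0,\qquad g_k=\E D=\E[h(M_T)-h(M_k)].
\]
Lemma \ref{lem:sc} gives $D\ge Y/(2\kappa)-\kappa\delta^2$. If $Y\ge4\kappa^2\delta^2$, it follows that $Y^2\le2Y\le8\kappa D$. Hence $Q_k\le8\kappa g_k+16\kappa^4\delta^4$, and
\[
L\sqrt{kQ_k}\le kg_k+2\kappa L^2+4L\sqrt k\,\kappa^2\delta^2 .
\]

We sum the three terms over the blocks. As $\E[h(M_T)-h(M_t)]$ is nonincreasing in $t$, the first terms sum to at most $2K(M)$. By Theorem \ref{thm:curv},
\[
\kappa L^2\ln(eT/t_1)\le CW .
\]
The number of blocks is at most $1+\log_2(T/t_0)\le C\ln(eT/t_1)$, so the second terms sum to at most $CW$. The third terms sum to at most
\[
CL\sqrt T\,\frac{\kappa^2L^2}{t_1}\le C\,\frac{(\kappa L^2)^2}{L\sqrt{t_0}}\le CW .
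\]
Substitution in \eqref{blocks} completes the proof.
\qed

\noindent{\bf Proof of Lemma \ref{lem:speed}:}\ \
Let $v_t$ be the direction of $\Delta M_t$, and put $\zeta_t=v_t-\E_{t-1}v_t$ and $Z_t=\sum_{k\le t}\zeta_k$. Then
\begin{equation}\label{zeta}
\|\zeta_t\|\le2,\qquad\E_{t-1}\|\zeta_t\|^2\le1,\qquad G(M)=\E\inner{M_T}{Z_T}.
\end{equation}
Let $\tau_0=0$. Let $\tau_i$ be the first $t>\tau_{i-1}$ with $\|Z_t-Z_{\tau_{i-1}}\|\ge\sqrt{8N}$, or $T$ if there is no such crossing. Then $\tau_T=T$, so $M'_i=M_{\tau_i}$ defines an element of $\cM_T$ for the filtration $(\cF_{\tau_i})$. Orthogonality of increments gives
\[
G(M)=\sum_{i=1}^T\E\inner{\Delta M'_i}{Z_{\tau_i}-Z_{\tau_{i-1}}}\le(\sqrt{8N}+2)\,G(M').
\]

By Doob's inequality, given $\cF_{\tau_{i-1}}$, the $i$-th period ends by a crossing within $4N$ stages with probability at most $\frac12$. Let $t(i)=\min\{iN,T\}$. If $\tau_i<t(i)$, then more than $3i/4$ of the first $i$ periods end in this way. The Azuma--Hoeffding inequality gives $\Prob(\tau_i<t(i))\le e^{-i/8}$.

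The process $H_t=\E_th(M_T)-h(M_t)$ is a nonnegative supermartingale with $H_T=0$. It is unchanged by translations of $S$, and placing the origin in $S$ shows that $H_t\le L$. By optional sampling, $\E H_{\tau_i}\le\E H_{t(i)}+Le^{-i/8}$. Since $\E H_t$ is nonincreasing and sums to $K(M)$,
\[
K(M')=\sum_{i=0}^{T-1}\E H_{\tau_i}\le L+\frac{K(M)}N+L\sum_{i\ge1}e^{-i/8}\le\frac{K(M)}N+9L .
\]
\qed

\noindent{\bf Proof of Proposition \ref{prop:gap}:}\ \
The two targets have arcs of the same curvatures and sizes. In $S^+$ these arcs are spread out, so that a random walk can always find one nearby. In $S^-$ they are nested around one pair of antipodal points.

\emph{Construction.} Let $m\ge4$ be a large integer, $n=4^m$ and $T=4^n$. Thus $n\asymp\ln T$ and $m\asymp\ln\ln T$. For $0\le i\le m$ put
\[
n_i=n/2^i,\qquad t_i=4^{n-n_i},\qquad\ell_i=2^i/\sqrt{t_i}.
\]
Then $n_i\ge2^m$, $\ell_0=1$ and $\ell_{i+1}\le2^{-15}\ell_i$. Let $E_0=[-1,1]$. For $S^-$, let $E_i=[-\ell_i,\ell_i]$. For $S^+$, let $E_i$ be the union of the closed intervals of half-length $\ell_i$, centered in $4\ell_i\mathbb Z$, that are contained in $E_{i-1}$.

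The \emph{level} of $u(\omega)=(\cos\omega,\sin\omega)$ is the largest $i$ with $\tan\omega\in E_i$, or $0$ if there is none. Put $\varrho(\omega)=2^{-i}$ at level $i$. As $\varrho$ is positive and $\pi$-periodic, the curve $b(\omega)=\int_0^\omega\varrho(a)u'(a)\,da$ is closed and convex. Let the target be the set that it bounds. Its diameter is at most $\pi$, and its normal pairs are $(b(\omega),u(\omega))$.

For an arc $A$ with endpoints $\omega,\omega'$ and angle at most $\pi$, integration gives
\begin{gather}
c\int_{\text{middle half of }A}\varrho\ \le\ \|b(\omega)-b(\omega')\|\ \le\ \int_A\varrho,\label{chord}\\
h(u(\omega))-\inner{u(\omega)}{b(\omega')}=\int_A\varrho(a)\sin|a-\omega|\,da.\label{breg}
\end{gather}
Also, $\varphi(\xi)=h(1,\xi)$ has a Lipschitz derivative, and $\varphi''(\xi)=\varrho(\arctan\xi)(1+\xi^2)^{-3/2}\le2^{-i}$ almost everywhere on $E_i$.

\emph{Curvatures.} Put $t_{m+1}=\infty$ and $\ell_{m+1}=0$. We claim that both targets have $\kappa(\delta)\asymp2^i$ for $t_{i+1}^{-1/2}\le\delta\le t_i^{-1/2}$. The arc $|\omega|\le\arctan\ell_i$ gives the lower bound, by \eqref{chord}. For the upper bound, an arc of angle at most $C\ell_{i+1}$ contributes a ratio of at most $C\ell_{i+1}/\delta\le C2^{i+1}$. On a longer arc, $\varrho\ge2^{-i}$ on a constant fraction of the middle half, and \eqref{chord} applies. This proves the claim. For $\delta\ge1$, both targets have $\kappa(\delta)\asymp1/\delta$.

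It follows that $\kappa_t\asymp2^i$ for $t_i\le t<t_{i+1}$. Since $2^in_i=n$, Theorem \ref{thm:curv} gives $cn\le TV_T\le Cnm$ for both targets.

\emph{Lower bound for $S^+$.} We apply Lemma \ref{lem:game} to $M_t=\frac12(1,\xi_t)$, where $\xi_0=0$. A martingale step of $\xi$ at stage $t$ that stays within an interval of $E_i$ contributes at least
\[
\tfrac16\E_{t-1}|\Delta\xi_t|-\tfrac14t\,2^{-i}\E_{t-1}(\Delta\xi_t)^2 .
\]
For each $i<m$, phase $i$ starts at the center of an interval of $E_i$. At the stages $t_i\le t\le t_{i+1}-2$, make fair steps $\pm2^i/(8t)$, and stop once the displacement exceeds $\ell_i/2$. The steps are at most $\ell_i/8$, and their squares sum to at most $\ell_i^2/32$. So the walk stays within $5\ell_i/8$ of the center, and it is stopped with probability at most $\frac18$. Each step contributes at least $2^i/(64t)$. The expected total is therefore at least $c2^in_i=cn$.

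At stage $t_{i+1}-1$, make a martingale step to the two neighboring points of $4\ell_{i+1}\mathbb Z$. Both are centers of intervals of $E_{i+1}$ inside the current interval. This costs at most $\frac14t_{i+1}2^{-i}(4\ell_{i+1})^2=16\cdot2^i\le16\sqrt n$. After the last phase, keep $\xi$ constant. For large $m$, the $m$ phases yield $TV_T\ge cnm$.

\emph{Upper bound for $S^-$.} Let $u$ have level $i$. The directions of level at least $i+2$, if any, have total angle at most $4\ell_{i+2}$ and lie at angle at least $\ell_{i+1}/2$ from $u$. They fill at most a quarter of any arc that starts at $u$. By \eqref{breg}, there is a universal $c_1>0$ such that every normal pair $(s,w)$ satisfies
\[
h(u)-\inner us\ge2c_12^{-i}\|u-w\|^2 .
\]
Take $M\in\cM_T$. Let $u_t$ be the direction of $M_{t-1}$, let $i$ be the random level of $M_T$, and let $\zeta_t,Z_t$ be as in \eqref{zeta}. Since $K(M)=\sum_t\E[h(M_T)-\inner{M_T}{s(u_t)}]$ and $\E\inner{u_t}{\zeta_t}=0$,
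\[
L\,G(M)-K(M)\le\E\sum_{t=1}^T\big(L\inner{M_T-u_t}{\zeta_t}-2c_12^{-i}\|M_T-u_t\|^2\big).
\]
The directions of level $i$ have a $T^{-1/2}$-net $\mathcal N_i$ of size at most $C\ell_i\sqrt T\le C4^{n_i}$. For $v\in\mathcal N_i$ put
\[
X_{i,v}=\sum_{t=1}^T\big(L\inner{v-u_t}{\zeta_t}-c_12^{-i}\|v-u_t\|^2\big).
\]
Replace $M_T$ by a nearest point $v$ of the net of its level. Since $\E\|Z_T\|\le\sqrt T$ and $\|v-u_t\|^2\le2\|M_T-u_t\|^2+2/T$, we get
\[
L\,G(M)-K(M)\le C+\E\max_{i,v}X_{i,v}.
\]
Hoeffding's lemma, applied conditionally at each stage, gives $\E\exp(c_22^{-i}X_{i,v})\le1$ for a universal $c_2>0$. For a sufficiently large universal $C_1$ and all $x\ge0$, it follows that
\[
\Prob\Big(\max_{i,v}X_{i,v}>C_1n+x\Big)\le\sum_{i=0}^mC4^{n_i}e^{-c_2C_1n_i}e^{-c_22^{-m}x}\le Ce^{-c_22^{-m}x}.
\]
Hence $\Gamma_T\le C(n+2^m)\le Cn$, and Proposition \ref{prop:opt} gives $TV_T\le Cn$.
\qed

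\end{document}
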